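\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\dtr}{d_{\mathrm{tr}}}
\newcommand{\df}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title{Quantum Wasserstein Metrics of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Wasserstein metric of every order $1\le p<\infty$ on the states of a finite-dimensional quantum system, for any geometry given by a list of elementary moves. The metric is the least action of an operator-valued flow on a star graph, and is dual to an operator Hamilton--Jacobi inequality. On diagonal states it equals the classical Wasserstein distance, for every ground metric. At $p=1$ it recovers the trace distance and the quantum Hamming $W_1$ distance. On tensor powers, all orders grow at one rate, which is the optimal number of single-qudit queries per copy needed to convert one state into the other. At $p=2$, product states satisfy a Talagrand inequality with a universal additive constant, and the quantum Marton inequality extends to order two with the same leading term.
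\end{abstract}

\noindent\textsc{Keywords:} quantum optimal transport, Wasserstein distance, triangle inequality, Hamilton--Jacobi duality, query complexity, Talagrand inequality.

\section{Introduction}\label{s:intro}

Quantum states often have to be compared in a way that respects geometry. Flipping one qubit of a register is a smaller error than flipping all of them. Moving a particle to an adjacent site is a smaller change than moving it across the lattice. In both cases the small change and the large one produce states orthogonal to the original, so trace distance and fidelity cannot tell them apart.

For probability distributions, the Wasserstein distances $\cW_p$ make such comparisons. What should replace them for density operators? Can a quantum transport cost be a metric and still agree with $\cW_p$ on classical states? Can one construction serve every order $p$ and every geometry?

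There are many proposals, but these questions have remained open. The survey of \citet{Beatty} observes that each existing definition gives up something: the triangle inequality, or the vanishing of the distance from a state to itself, or the freedom to choose the geometry. The distance of \citet{DMTL} is a metric and has the right classical limit, but it is confined to order one. The family of \citet{BF} covers all orders, but its triangle inequality is left open there, and its Hamming version differs from $\cW_p$ on diagonal states when $p>1$. Most recently, \citet{GJY} proved that the direct translation of Kantorovich's problem cannot work: in dimension at least three, no cost operator makes the optimal cost over quantum couplings, or its square root, a metric. They leave open the problem of finding a replacement.

We give one for finite-dimensional systems. A geometry is a list of elementary moves, such as ``alter qudit $i$,'' each with a length. We draw a star with one edge per move and put the state at the center. Operator-valued mass travels along the edges without changing its internal state, and it can undergo a move only at the tip of the corresponding edge. The distance $W_p(\rho,\sigma)$ is the $p$th root of the least kinetic energy needed to turn $\rho$ into $\sigma$ in unit time. The edges give a meaning to a partly completed move. This allows two transports to be run one after the other with no mass waiting idle, which yields the triangle inequality without a gluing lemma.

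We show that optimal flows exist, that Kantorovich duality holds, and that $W_p$ is a metric, nondecreasing in $p$. It equals $\cW_p$ on diagonal states, both for the Hamming metric and for an arbitrary metric on the basis. At $p=1$ it equals the trace distance in the discrete geometry and the distance of \citet{DMTL} in the Hamming geometry. In the latter geometry it tensorizes and is stable under shallow circuits. To our knowledge, no earlier transport cost has these properties together.

Two further results show what the metrics measure. The first concerns a controller who holds a purification of $N$ copies of $\rho$ and may access one qudit at a time, in superposition. Producing $N$ copies of $\sigma$ takes $W_1(\rho,\sigma)$ accesses per copy, with exponentially small error above this rate and an exponential strong converse below it. It follows that $W_p(\rho^{\otimes N},\sigma^{\otimes N})/N\to W_1(\rho,\sigma)$ for every $p$. The second is a Talagrand inequality: for every product state $\sigma$ of $n$ qudits and every state $\rho$,
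\[
W_2(\rho,\sigma)\le\sqrt{2nD(\rho\|\sigma)}+4,
\]
where $D$ is the relative entropy. An additive constant is needed even for one classical bit. The quantum Marton inequality of \citet{DMTL} bounds the smaller quantity $W_1$ by $\sqrt{nD/2}$. We also obtain this sharp leading term for $W_2$, with an additive error of order $\sqrt n$.

\smallskip

\textbf{Related Literature.} Quantum transport costs based on couplings go back to \citet{GMP} and \citet{DT}, whose self-distances can be positive; \citet{BPTV} extend the latter to order $p$. \citet{FECZ} conjectured that the antisymmetric cost gives a metric, and \citet{Miller} disproved this. \citet{Duvenhage} obtains quadratic metrics from channels and a list of observables. \citet{CM} construct a Riemannian metric from a Markov semigroup; for classical chains it is different from $\cW_2$.

Our definition follows the dynamic formulation of \citet{BB}, which \citet{EFMM} establish for scalar measures on metric graphs. Flows of matrices and their duals are studied by \citet{CGGT} and \citet{BV}, and our quadratic kinetic energy is the Fisher information of \citet{BC}. The new ingredient is the star with its conditions at the tips, which ties such flows to a discrete geometry.

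Our one-copy query protocol uses the catalyst construction of \citet{BY}, in the density-matrix form of \citet{Yolcu}, who also allows the queried system to be modified. Part 1 of Theorem~\ref{t:query} is a variant of their theorem; our observation is that the adversary bound for single-qudit access is $W_1$. The strong converse uses an exponential potential, as in \citet{Spalek}. \citet{BE} study amortized state conversion with a classical input oracle.

Finally, we prove the Talagrand inequality by the method of \citet{OV}. In the quantum setting, \citet{RD} apply this method to the Carlen--Maas metric, and \citet{DR} prove transport inequalities for $W_1$. For classical distributions on the hypercube, quadratic transport inequalities with modified costs appear in \citet{GRST} and \citet{Samson}.

\smallskip

Section~\ref{s:model} defines geometries and flows. Section~\ref{s:dual} gives duality and the metric properties. Section~\ref{s:classical} treats the classical limit and locality. Section~\ref{s:query} relates the metrics to queries, and Section~\ref{s:talagrand} gives the Talagrand inequality. Section~\ref{s:discussion} lists some remaining questions. All proofs are in Appendix~\ref{a:proofs}.

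\section{Model}\label{s:model}

Let $\cH$ be a finite-dimensional Hilbert space, and let $\Herm$ be its Hermitian operators, with inner product $\ip AB=\Tr AB$. We write $\|\cdot\|$ for the operator norm, $\dtr(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$, and $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$. A \emph{measurement} is a finite family of positive operators with sum $\one$. Throughout, $1\le p<\infty$.

\begin{definition}\label{d:geometry}
A \emph{geometry} is a finite set $E$ of \emph{moves}, where each move $e$ consists of a real subspace $\cN_e$ of traceless Hermitian operators and a length $\ell_e>0$. States $\alpha$ and $\beta$ are \emph{$e$-neighbors} if $\alpha-\beta\in\cN_e$. We require that any two states be joined by a finite chain of neighbors.
\end{definition}

There are three leading examples. In the \emph{discrete geometry} there is one move, of length $1$, and it contains all traceless Hermitian operators.

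In the \emph{Hamming geometry}, $\cH$ is a tensor product of $n$ qudits. Move $i$ has length $1$ and $\cN_i=\{X:\Tr_iX=0\}$, so $\cN_i^\perp$ consists of the observables that act trivially on qudit $i$. Any states $\alpha$ and $\beta$ are joined in $n$ steps, by the chain
\begin{equation}\label{e:chain}
\alpha_{1\dots i}\otimes\beta_{i+1\dots n},\qquad i=n,\dots,0.
\end{equation}

In the \emph{ground-metric geometry}, $\cH$ has an orthonormal basis indexed by a finite metric space $(Z,d)$. Each pair $\{y,z\}$ gives a move of length $d(y,z)$. It consists of the traceless $X$ whose compression to the span of the other basis vectors is zero, so it includes every unitary operation on the levels $y$ and $z$.\footnote{Any two states are joined by a chain, because two-level unitaries generate the unitary group, and diagonal states are joined by transfers of mass between pairs of levels.}

We next define the kinetic energy of a mass $m\ge0$ with momentum $j$. For scalars it is $l_p(m,j)=|j|^p/m^{p-1}$.\footnote{We set $l_1(0,j)=|j|$. For $p>1$, we set $l_p(0,0)=0$ and $l_p(0,j)=\infty$ if $j\ne0$.} For $m,j\in\Herm$ with $m\ge0$, we take the largest energy that a measurement $(M_k)$ can reveal:
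\[
L_p(m,j)=\sup_{(M_k)}\ \sum_k l_p\big(\ip{M_k}m,\ip{M_k}j\big).
\]
We set $L_p(m,j)=\infty$ if $m\not\ge0$.

Move $e$ is represented by the edge $I_e=[0,\ell_e/2]$, so that a round trip has length $\ell_e$. The points $0$ form the \emph{center} of the star, and $\ell_e/2$ is the \emph{tip} of edge $e$. Let $Q_e=[0,1]\times I_e$. A \emph{field} is a family $F$ of Lipschitz maps $F_e:Q_e\to\Herm$ such that, for all $t$,
\[
F_e(t,0)=:F_o(t)\ \text{ does not depend on $e$},\qquad\text{and}\qquad F_e(t,\ell_e/2)\in\cN_e^\perp .
\]

\begin{definition}\label{d:flow}
A \emph{flow} from $\rho$ to $\sigma$ is a family of finite $\Herm$-valued Borel measures $(m_e,j_e)$ on $Q_e$, with $m_e\ge0$, such that every smooth field satisfies
\[
\sum_e\int_{Q_e}\ip{\partial_tF_e}{\df m_e}+\ip{\partial_xF_e}{\df j_e}=\ip{F_o(1)}\sigma-\ip{F_o(0)}\rho .
\]
\end{definition}

At times when the flow has smooth densities, this says that $\partial_tm_e+\partial_xj_e=0$ on each edge, that $\sum_ej_e=0$ at the center, and that $j_e\in\cN_e$ at the tip. Thus, the state that leaves a tip may differ from the state that arrives, but only by the corresponding move.

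\section{Duality and Metric Properties}\label{s:dual}

The \emph{transport problem} is
\begin{equation}\tag{P}\label{P}
W_p(\rho,\sigma)^p=\inf\ \sum_e\int_{Q_e}L_p(m_e,j_e)\quad\text{over flows from $\rho$ to $\sigma$}.
\end{equation}
The integral means $\int L_p(\df m_e/\df\nu,\df j_e/\df\nu)\,\df\nu$ for a dominating measure $\nu$, whose choice is immaterial by homogeneity. To state the dual, let
\[
C_p=\{(K,V)\in\Herm^2:\ \ip Km+\ip Vj\le L_p(m,j)\text{ for all }m,j\},
\]
and call a field a \emph{subsolution} if $(\partial_tF_e,\partial_xF_e)\in C_p$ almost everywhere on each $Q_e$. For $p=2$, this is the operator Hamilton--Jacobi inequality $\partial_tF_e+\frac14(\partial_xF_e)^2\le0$ (Lemma~\ref{l:L}). The \emph{dual problem} is
\begin{equation}\tag{D}\label{D}
\sup\ \ip{F_o(1)}\sigma-\ip{F_o(0)}\rho\quad\text{over subsolutions $F$}.
\end{equation}

\begin{theorem}\label{t:dual}
In every geometry, the infimum in \eqref{P} is finite and attained, and it equals the value of \eqref{D}.
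\end{theorem}

The observables $F_o(0)$ and $F_o(1)$ play the role of Kantorovich potentials. Flows give upper bounds on $W_p$, and subsolutions give lower bounds.

\begin{theorem}\label{t:metric}
Fix any geometry.
\begin{enumerate}
\item $W_p$ is a metric on the set of all states, $W_p^p$ is jointly convex, and $e$-neighbors are at distance at most $\ell_e$.
\item If $p\le q$, then $W_p\le W_q$.
\item At order one,
\begin{align*}
W_1(\rho,\sigma)&=\min\Big\{\tfrac12\sum_e\ell_e\|X_e\|_1:\ X_e\in\cN_e,\ \sum_eX_e=\sigma-\rho\Big\}\\
&=\max\big\{\ip H{\sigma-\rho}:\ \dist(H,\cN_e^\perp)\le\ell_e/2\text{ for all }e\big\},
\end{align*}
where $\dist$ refers to the operator norm.
\end{enumerate}
\end{theorem}

In the discrete geometry, the minimum in part 3 is $\dtr$. In the Hamming geometry, it is the definition of the distance of \citet{DMTL}.

The triangle inequality comes from dividing the available time. A transport of length $a$ costs $a^p/s^{p-1}$ if it must be completed in time $s$. Transports of lengths $a$ and $b$, run in succession, therefore cost $a^p/s^{p-1}+b^p/(1-s)^{p-1}$, which equals $(a+b)^p$ at $s=a/(a+b)$.

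\begin{remark}[Relation to the No-Go Theorem]
The classical proof of the triangle inequality glues two couplings along their common marginal, and quantum couplings cannot always be glued. A flow describes one system at successive times, so no joint state of $\rho$ and $\sigma$ is needed. In particular, \eqref{P} does not minimize a fixed cost operator over couplings, and the theorem of \citet{GJY} does not apply to it.
\end{remark}

\section{Classical Limit and Locality}\label{s:classical}

For distributions on a finite metric space $(Z,d)$, let $\cW_p^p$ be the least value of $\mathbb E[d(y,z)^p]$ over their couplings. A flow between diagonal states may pass through coherent superpositions, so it could conceivably cost less than every classical coupling. To exclude this, we identify measurements that cannot increase distance.

\begin{definition}\label{d:short}
A measurement $P=(P_z)_{z\in Z}$ is \emph{short} if, for each move $e$, there is a measurement $(M_{zw})$ such that $\sum_wM_{zw}=P_z$ for all $z$, $\sum_zM_{zw}\in\cN_e^\perp$ for all $w$, and $d(z,z')\le\ell_e$ whenever $M_{zw}\neq0$ and $M_{z'w}\ne0$.
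\end{definition}

That is, one can measure along with $z$ a statistic $w$ that is unaffected by the move and that determines $z$ up to $\ell_e$. Write $P(\rho)$ for the distribution of the outcome in state $\rho$.

\begin{theorem}\label{t:classical}
If $P$ is short, then $\cW_p(P(\rho),P(\sigma))\le W_p(\rho,\sigma)$ for all states. In the discrete, Hamming, and ground-metric geometries, $W_p$ on diagonal states equals $\cW_p$ for the discrete metric, the Hamming metric, and $d$, respectively.
\end{theorem}

The proof applies the scalar Hopf--Lax formula to each outcome $(z,w)$. The resulting field is a function of $z$ at the center and a function of $w$ at the tip, so it meets both boundary conditions.

In the Hamming geometry, the metrics also respect the tensor structure. A channel $\Phi$ between two qudit systems has \emph{spread} at most $k$ if, for each input qudit $i$, there is a set $S_i$ of output qudits, with $1\le|S_i|\le k$, such that $\Tr_iX=0$ implies $\Tr_{S_i}\Phi(X)=0$. Product channels, permutations, and the addition or removal of qudits have spread $1$. A circuit of two-qudit gates of depth $r$ has spread at most $2^r$. A \emph{code of distance $\Delta$} is a subspace whose projection $\Pi$ satisfies $\Pi O\Pi\propto\Pi$ for all $O$ acting on fewer than $\Delta$ qudits.

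\begin{theorem}\label{t:local}
Consider the Hamming geometry.
\begin{enumerate}
\item If $\Phi$ has spread at most $k$, then $W_p(\Phi\rho,\Phi\sigma)\le(2k-1)W_p(\rho,\sigma)$.
\item For disjoint sets $A$ and $B$ of qudits,
\begin{align*}
W_p(\rho_{AB},\sigma_{AB})^p&\ge W_p(\rho_A,\sigma_A)^p+W_p(\rho_B,\sigma_B)^p,\\
W_p(\rho_A\otimes\rho_B,\sigma_A\otimes\sigma_B)&\le W_p(\rho_A,\sigma_A)+W_p(\rho_B,\sigma_B).
\end{align*}
\item If $\rho$ and $\sigma$ are supported on a code of distance $\Delta$, then $W_p(\rho,\sigma)\ge\Delta\,\dtr(\rho,\sigma)^{1/p}$.
\end{enumerate}
\end{theorem}

Part 1 with $k=1$ gives data processing and invariance under local unitaries. Part 3 says that changing a code state requires moving mass $\dtr(\rho,\sigma)$ over distance $\Delta$.

\begin{remark}[Pure States]
\citet{BF} treat pure states as point masses, whose distances do not depend on $p$. This premise has to be dropped in order to obtain the properties above. If a distance on one qubit contracts under channels and equals $\cW_p$ on diagonal states, then measuring in an eigenbasis of $\rho-\sigma$ shows that it is at least $\dtr(\rho,\sigma)^{1/p}$. For $p>1$, this exceeds $\dtr(\rho,\sigma)$ on distinct nonorthogonal pure states.
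\end{remark}

\section{Transport by Queries}\label{s:query}

We remain in the Hamming geometry. A controller holds a finite-dimensional register, consisting of an address in $\{0,\dots,n\}$ and a workspace, which initially purifies the input state of the $n$ qudits.

\begin{definition}\label{d:protocol}
A \emph{protocol} is a finite sequence of \emph{rounds}. In a round, the controller applies any unitary to her register, followed by a query $\sum_{i=0}^n|i\rangle\langle i|\otimes U_i$, where $U_0=\one$ and $U_i$ is a unitary on qudit $i$ and the workspace. The \emph{load} of the round is the squared norm of the component with nonzero address when the query is made. The \emph{output} is the final reduced state of the qudits.
\end{definition}

The address is never measured. The total load is the Las Vegas complexity of \citet{BY}, the quantum counterpart of the expected number of accesses. The number of rounds bounds the number of accesses in the worst case.

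\begin{theorem}\label{t:query}
Let $c=W_1(\rho,\sigma)$.
\begin{enumerate}
\item The infimum of the total load of protocols with input $\rho$ and output $\sigma$ is $c$.
\item If $r>c$, there is $b>0$ such that, for all large $N$, some protocol with input $\rho^{\otimes N}$ and at most $rN$ rounds has output $\omega$ with $\dtr(\omega,\sigma^{\otimes N})\le e^{-bN}$.
\item If $0\le r<c$, there is $b>0$ such that, for all large $N$, every protocol with input $\rho^{\otimes N}$ and at most $rN$ rounds has output $\omega$ with $\dtr(\omega,\sigma^{\otimes N})\ge1-e^{-bN}$.
\end{enumerate}
\end{theorem}

The obstacle in part 1 is that an optimal decomposition $\sigma-\rho=\sum_iX_i$ may ask the controller to move mass that is not present in $\rho$. She can instead prepare a small amount of this mass. Moving it converts a small part of $\rho$ into $\sigma$ and restores the prepared mass, which can then be used again. The theorem and this protocol give the following comparison of orders.

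\begin{corollary}\label{c:orders}
On $n$ qudits, $W_1\le W_p\le3n^{1-1/p}W_1^{1/p}\le3n\,\dtr^{1/p}$. Moreover,
\[
\lim_{N\to\infty}\tfrac1NW_p(\rho^{\otimes N},\sigma^{\otimes N})=W_1(\rho,\sigma).
\]
\end{corollary}

Up to the factor $3$, these are the classical relations. In the discrete geometry ($n=1$), they combine with part 3 of Theorem~\ref{t:local}, for $\Delta=1$, to give $\dtr^{1/p}\le W_p\le3\,\dtr^{1/p}$. They also determine $W_p$ up to a constant factor on every code of linear distance.

\section{Talagrand's Inequality}\label{s:talagrand}

Consider a geometry with $n$ moves, all of length $1$. A full-rank state $\sigma$ satisfies \emph{entropy factorization} with constant $\gamma>0$ if there are channels $\Psi_e$ such that, for every state $\omega$, we have $\Psi_e\omega-\omega\in\cN_e$ and
\begin{equation}\label{e:EF}
\sum_e\big(D(\omega\|\sigma)-D(\Psi_e\omega\|\sigma)\big)\ge\gamma D(\omega\|\sigma).
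\end{equation}
For classical Glauber updates, this is approximate tensorization of entropy.

\begin{theorem}\label{t:talagrand}
Let $\rho$ be any state, and write $D=D(\rho\|\sigma)$.
\begin{enumerate}
\item If $\sigma$ satisfies entropy factorization with constant $\gamma$, then
\[W_2(\rho,\sigma)\le\sqrt{2nD/\gamma}+4.\]
\item If $\sigma$ is a product state of $n$ qudits, then, in the Hamming geometry,
\[
W_2(\rho,\sigma)\le\min\Big\{\sqrt{2nD}+4,\ \ \sqrt{nD/2}+\tfrac32\sqrt n+1\Big\}.
\]
\end{enumerate}
\end{theorem}

The additive constant cannot be removed. Bits with means $\frac12+\eps$ and $\frac12$ have $W_2=\sqrt\eps$ and $D=2\eps^2+O(\eps^4)$. The coefficient of the leading term $\sqrt{nD/2}$ cannot be lowered either, since $n$ independent such bits have $W_2\ge W_1=n\eps$. By Theorem~\ref{t:classical}, the bounds pass to the classical distance $\cW_2$ between the outcome distributions of any short measurement, including entangled ones.

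To prove the theorem, we follow the evolution $\dot u=\sum_e(\Psi_eu-u)$ toward $\sigma$ and bound its length. The evolution sends a current $u-\Psi_eu$ through edge $e$, and this current has finite energy only if some mass is present to carry it. We spread the mass $(2u+\Psi_eu)/(3n)$ along the edge. With these weights, the energy is at most $\frac n2D(\Psi_eu\|u)$, and this relative entropy is one of the terms in the entropy dissipation. Keeping the carrying mass up to date requires a second current. We control it in two ways, which give the two bounds in part 2.

\section{Discussion}\label{s:discussion}

Three questions are not settled here.

\textbf{Uniqueness.} We do not claim that $W_p$ is the only family with the properties above. Other kinetic energies that decrease under channels could replace $L_p$, which is the smallest one that agrees with the classical energy. An axiomatic characterization would be of interest.

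\textbf{Correlated Sources.} Parts 2 and 3 of Theorem~\ref{t:query} concern tensor powers. For ergodic states of a spin chain, it is natural to ask whether the optimal query rate is the $W_1$ distance per site. The classical proof uses ergodic joinings, for which we have no substitute.

\textbf{Infinite Dimensions.} The constants in Sections~\ref{s:classical} and \ref{s:talagrand} and in Corollary~\ref{c:orders} do not depend on the dimension of the qudits. However, our proofs use finite dimension, and geometries generated by unbounded observables, such as position and momentum, lie outside our model.

\appendix

\section{Proofs}\label{a:proofs}

\subsection{Duality and Metric Properties}

Let $c_p=\{(k,v)\in\R^2:k+vs\le|s|^p\text{ for all }s\in\R\}$. For $m\ge0$, we have $l_p(m,j)=\sup_{(k,v)\in c_p}(km+vj)$.

\begin{lemma}\label{l:L}
Let $m\ge0$, and let $\Phi$ be a channel.
\begin{enumerate}
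\item $L_p$ is lower semicontinuous, subadditive, and positively homogeneous, and it is the support function of $C_p$. It is nonincreasing in $m\ge0$, and $L_2(m,\cdot)^{1/2}$ is subadditive.
\item $L_p(\Phi m,\Phi j)\le L_p(m,j)$ and $L_p(m,sm)=|s|^p\Tr m$. For $a>0$ and $s\ne0$, $L_p(am,sj)=a^{1-p}|s|^pL_p(m,j)$.
\item If $(K,V)\in C_p$, then $K\le0$, and $C_p$ contains $(K,-V)$, $(\Phi^\dagger K,\Phi^\dagger V)$, and $(K+K',V)$ for $K'\le0$.
\item If $(M_z)$ is a measurement and $(k_z,v_z)\in c_p$, then $\sum_z(k_zM_z,v_zM_z)\in C_p$. The point $(-\one,0)$ is interior to $C_p$.
\item $C_1=\{K\le0,\ \|V\|\le1\}$ and $C_2=\{K+V^2/4\le0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the formula for $l_p$, the function $L_p$ is the support function of the set of pairs in part 4. Hence it is lower semicontinuous and sublinear, and $C_p$ is the closed convex hull of these pairs. The rest of part 1 holds for each measurement separately and passes to the supremum. In part 2, the inequality holds because $(\Phi^\dagger M_k)$ is a measurement, and the identities hold for each measurement. Part 3 follows from part 2 and $L_p(m,0)=0$.

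Since $(-\frac12,v)\in c_p$ for small $|v|$, the spectral measurement of $V$ gives $(-\frac12\one,V)\in C_p$ for small $\|V\|$. By part 3, $(-\one,0)$ is then interior. The formula for $C_1$ follows from $L_1(m,j)=\|j\|_1$. Finally, $\{K+V^2/4\le0\}$ is closed and convex. It contains the pairs in part 4 for $p=2$, because $(\sum v_zM_z)^2\le\sum v_z^2M_z$, and it lies in $C_2$ by the spectral theorem and part 3.
\end{proof}

By part 3, a subsolution is nonincreasing in $t$ for almost every $x$, and hence for every $x$ by continuity.

\begin{lemma}\label{l:smooth}
Every subsolution is a uniform limit of smooth subsolutions.
\end{lemma}

\begin{proof}
Let $\theta=1-2\delta\in(0,1)$. For $x\in\R$, let $\chi_e(x)$ be the point of $I_e$ nearest to $(x-\delta\ell_e/2)/\theta$. Define
\[
G_e(t,x)=\theta^{2p-1}F_e(\delta+\theta t,\chi_e(x))\quad\text{on }[-\delta,1+\delta]\times\R.
\]
Where $\chi_e$ is locally constant, the gradient of $G_e$ is almost everywhere of the form $(K,0)$ with $K\le0$. Elsewhere, its pairing with $(m,j)$ is at most $\theta^{2p-1}L_p(\theta m,j/\theta)=L_p(m,j)$. So the gradient lies in $C_p$ almost everywhere. Convolve all the $G_e$ with one mollifier of small radius. The gradients stay in the closed convex set $C_p$. The conditions at the center and the tips are preserved, because $G_e$ is constant in $x$ near both endpoints. Now let $\delta$ and the radius tend to zero.
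\end{proof}

It is useful to allow mass away from the center. A \emph{configuration} $\mu$ is a family of positive operator-valued measures $\mu_e$ on $I_e$ with total trace one. Write $\ip{F(t)}\mu=\sum_e\int\ip{F_e(t,x)}{\df\mu_e(x)}$ and
\[
w_p(\mu,\mu')^p=\sup\{\ip{F(1)}{\mu'}-\ip{F(0)}\mu:\ F\text{ is a subsolution}\}.
\]
By Lemma~\ref{l:smooth}, we may restrict to smooth $F$. Let $[\alpha]_{e,x}$ be the state $\alpha$ placed at $x\in I_e$, and identify $\alpha$ with $[\alpha]_{e,0}$. As a supremum of continuous linear functionals, $w_p^p$ is lower semicontinuous and jointly convex, also under infinite mixtures.

\begin{lemma}\label{l:w}
The function $w_p$ is nonnegative and symmetric, vanishes on the diagonal, and satisfies the triangle inequality. Moreover, $w_p([\alpha]_{e,x},[\alpha]_{e,y})\le|x-y|$. If $\alpha$ and $\beta$ are $e$-neighbors, then $w_p([\alpha]_{e,\ell_e/2},[\beta]_{e,\ell_e/2})=0$, and so $w_p(\alpha,\beta)\le\ell_e$.
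\end{lemma}

\begin{proof}
The zero field gives nonnegativity, and monotonicity in $t$ gives $w_p(\mu,\mu)=0$. If $F$ is a subsolution, so is $-F(1-t,x)$, which gives symmetry. For $s>0$ and $[t_0,t_0+s]\subset[0,1]$, the field $s^{p-1}F(t_0+st,x)$ is also a subsolution, because $s^{p-1}L_p(sm,j)=L_p(m,j)$. Splitting at time $s\in(0,1)$ therefore gives
\[
\ip{F(1)}{\mu''}-\ip{F(0)}\mu\le\frac{w_p(\mu,\mu')^p}{s^{p-1}}+\frac{w_p(\mu',\mu'')^p}{(1-s)^{p-1}}.
\]
The infimum of the right side over $s$ is $(w_p(\mu,\mu')+w_p(\mu',\mu''))^p$.

For smooth $F$, the derivative of $t\mapsto\ip{F_e(t,x+t(y-x))}\alpha$ is at most $L_p(\alpha,(y-x)\alpha)=|y-x|^p$. Finally, $e$-neighbors placed at the tip of $e$ have the same pairing with every field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dual}]
The value of \eqref{D} is $w_p(\rho,\sigma)^p$. It is finite by Lemma~\ref{l:w} and the chain condition in Definition~\ref{d:geometry}.

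We use the Fenchel--Rockafellar theorem \citep[Theorem 1.9]{Villani}: if $\Theta$ and $\Xi$ are convex functions on a normed space, both finite at a point where $\Theta$ is continuous, then $\sup(-\Theta-\Xi)=\min_\lambda\{\Theta^*(\lambda)+\Xi^*(-\lambda)\}$.

Take the space $\bigoplus_eC(Q_e;\Herm^2)$. Let $\Theta$ be $0$ on functions with values in $C_p$, and $\infty$ elsewhere. Let $\Xi(\nabla F)=\ip{F_o(0)}\rho-\ip{F_o(1)}\sigma$ on gradients of smooth fields, and $\infty$ elsewhere. This is well defined: a field with zero gradient is a constant in $\bigcap_e\cN_e^\perp$, while $\sigma-\rho\in\sum_e\cN_e$. By Lemma~\ref{l:L}, the hypothesis of the theorem holds at the gradient of the field $-t\one$. By Lemma~\ref{l:smooth}, $\sup(-\Theta-\Xi)$ is the value of \eqref{D}. A functional $\lambda$ is a family of measures $(m_e,j_e)$. We have $\Xi^*(-\lambda)=0$ if $\lambda$ satisfies the identity in Definition~\ref{d:flow}, and $\Xi^*(-\lambda)=\infty$ otherwise.

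It remains to show that $\Theta^*(\lambda)=\sum_e\int L_p(m_e,j_e)$; note that finiteness of this sum forces $m_e\ge0$. The inequality $\le$ is immediate. For the converse, fix $e$ and a dense sequence $g_1=0,g_2,\dots$ in $C_p$. By monotone convergence, $\int\max_{k\le r}\ip{g_k}{\df\lambda_e/\df\nu}\,\df\nu$ tends to $\int L_p(m_e,j_e)$ as $r\to\infty$. The former integral is the pairing of $\lambda_e$ with $\sum_{k\le r}g_k1_{B_k}$, for a Borel partition $(B_k)$. Choose compact subsets of the $B_k$ of nearly full measure, and a continuous partition of unity $(\varphi_k)$ with $\varphi_k=1$ on the $k$th subset. Then $\sum_kg_k\varphi_k$ is continuous, takes values in $C_p$, and approximates this pairing.
\end{proof}

From now on, $W_p=w_p$ on states.

\begin{proof}[Proof of Theorem~\ref{t:metric}]
\emph{Part 3.} Let $F$ be a subsolution for $p=1$, and put $H=F_o(0)$. Since $\|\partial_xF_e\|\le1$, we have $\dist(H,\cN_e^\perp)\le\ell_e/2$. Since $F_o(1)\le H$, the objective in \eqref{D} is at most $\ip H{\sigma-\rho}$. Conversely, given such an $H$, linear interpolation from $H$ to a nearest point of each $\cN_e^\perp$ is a time-independent subsolution. This proves the second formula.

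By the chain condition, $\sum_e\cN_e$ is the space of all traceless Hermitian operators. The minimum in the first formula thus defines a norm on that space. Its dual norm is
\[
\max_e\frac2{\ell_e}\sup\{\ip HX:X\in\cN_e,\ \|X\|_1\le1\}=\max_e\frac2{\ell_e}\dist(H,\cN_e^\perp),
\]
so the two formulas agree, and both extrema are attained.

\emph{Part 2.} Let $p<q$ and $s>0$, and put $a=\frac pqs^{p-q}$ and $b=(1-\frac pq)s^p$. Young's inequality gives $|v|^p\le a|v|^q+b$, and hence $L_p(m,j)\le aL_q(m,j)+b\Tr m$. So, if $F$ is a subsolution for $p$, then $(F-bt\one)/a$ is a subsolution for $q$. It follows that $W_p^p\le aW_q^q+b$. Let $s\downarrow W_q$.

\emph{Part 1.} By parts 2 and 3, $W_p\ge W_1\ge(\min_e\ell_e)\dtr$, so $W_p$ separates states. Convexity was noted above, and the other claims are in Lemma~\ref{l:w}.
\end{proof}

\subsection{Classical Limit and Locality}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
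By classical Kantorovich duality, there are $f,g:Z\to\R$ with $g(z)-f(y)\le d(y,z)^p$ and
\[
\cW_p(P(\rho),P(\sigma))^p=\sum_z\big(g(z)\ip{P_z}\sigma-f(z)\ip{P_z}\rho\big).
\]
Fix a move $e$, take $(M_{zw})$ from Definition~\ref{d:short}, and let $Z_w=\{z:M_{zw}\ne0\}$. For $y\in Z$ and $z\in Z_w$, let $r_{yzw}$ be the affine function on $I_e$ that equals $d(y,z)$ at the center and equals
\[
\tfrac12\Big(\min_{z'\in Z_w}d(y,z')+\max_{z'\in Z_w}d(y,z')\Big)
\]
at the tip. It is nonnegative, and $|r'_{yzw}|\le1$ because $Z_w$ has diameter at most $\ell_e$. For $\eps>0$, put
\[
\phi_{zw}(t,x)=\min_{y\in Z}\Big\{f(y)+\frac{r_{yzw}(x)^p}{(t+\eps)^{p-1}}\Big\},\qquad F_e=\sum_w\sum_{z\in Z_w}\phi_{zw}M_{zw}.
\]
With $a=r_{yzw}(x)/(t+\eps)$, the expression in braces has gradient $(-(p-1)a^p,\ pa^{p-1}r'_{yzw})$. This lies in $c_p$ by Young's inequality. Almost everywhere, the gradient of a finite minimum is the gradient of one of its terms. So $\nabla F_e\in C_p$ almost everywhere, by part 4 of Lemma~\ref{l:L}.

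At the tip, $\phi_{zw}$ does not depend on $z$, so $F_e\in\cN_e^\perp$ there. At the center, $\phi_{zw}$ equals $\phi_z(t)=\min_y\{f(y)+d(y,z)^p/(t+\eps)^{p-1}\}$, so $F_e(t,0)=\sum_z\phi_z(t)P_z$ for every $e$. Hence $F$ is a subsolution. Since $\phi_z(0)\le f(z)$ and $\lim_{\eps\to0}\phi_z(1)\ge g(z)$, the first claim follows.

In each of the three geometries, the basis measurement is short. Take $M_{zw}=|z\rangle\langle z|$ if $w=w(z)$, and $M_{zw}=0$ otherwise. Here $w(z)$ is constant in the discrete geometry, is $z$ with its $i$th letter erased in the Hamming geometry, and is $z$ with the two levels of the move identified in the ground-metric geometry. This gives $W_p\ge\cW_p$ on diagonal states. Conversely, by Theorem~\ref{t:metric}, basis states $y$ and $z$ are at distance at most $d(y,z)$. Applying convexity of $W_p^p$ to an optimal classical coupling gives $W_p\le\cW_p$.
\end{proof}

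\begin{proof}[Proof of Theorem~\ref{t:local}]
\emph{Part 1.} Let $G$ be a subsolution for the output system, and let $S=\{i_1,\dots,i_s\}$ be a set of output qudits. Let $\mathcal D_i$ be the self-adjoint channel that replaces qudit $i$ by the maximally mixed state. Put $\mathcal D^r=\mathcal D_{i_1}\cdots\mathcal D_{i_r}$, with $\mathcal D^0$ the identity. For $r=1,\dots,s$ in turn, traverse $\mathcal D^{r-1}G_{i_r}(t,\cdot)$ from the center to the tip, and then, if $r<s$, traverse $\mathcal D^rG_{i_r}(t,\cdot)$ back to the center. The pieces match at the tips, because $\mathcal D_i$ fixes $\cN_i^\perp$. Their concatenation is a Lipschitz map $G_S$ on $[0,1]\times[0,s-\frac12]$. It starts at $G_o(t)$ and ends at an observable that acts trivially on $S$. By part 3 of Lemma~\ref{l:L}, its gradient lies in $C_p$ almost everywhere. Define
\[
F_i(t,x)=(2k-1)^{-p}\,\Phi^\dagger G_{S_i}\big(t,(2|S_i|-1)x\big).
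\]
The definition of spread gives $F_i(t,\frac12)\in\cN_i^\perp$. The pairing of $\nabla F_i$ with $(m,j)$ is at most $(2k-1)^{-p}L_p(\Phi m,(2|S_i|-1)\Phi j)\le L_p(m,j)$. So $F$ is a subsolution with $F_o=(2k-1)^{-p}\Phi^\dagger G_o$, and the claim follows from \eqref{D}.

\emph{Part 2.} Given subsolutions $F^A$ and $F^B$, put $F_i=F^A_i\otimes\one+\one\otimes F_o^B$ for $i\in A$, and symmetrically for $i\in B$. Since $F^A_o$ and $F_o^B$ are nonincreasing, this is a subsolution by part 3 of Lemma~\ref{l:L}. Its objective is the sum of the two objectives, which proves the first inequality. The second follows from the triangle inequality and part 1 with $k=1$.

\emph{Part 3.} Assume $\rho\ne\sigma$, and let $\mathcal V$ be the support of the positive part of $\rho-\sigma$. We use the enlargements of a subspace introduced by \citet{OW}. Let $\Pi_r$ project onto the span of the vectors $Ov$, where $v\in\mathcal V$ and $O$ acts on at most $r$ qudits. Fix a qudit $i$, and let $\Pi'_r$ project onto the span of the vectors $O\Pi_rv$, where $v\in\cH$ and $O$ acts on qudit $i$. The range of $\Pi'_r$ is invariant under all such $O$, so $\Pi'_r\in\cN_i^\perp$. Also,
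\[
\Pi_0\le\Pi'_0\le\Pi_1\le\Pi'_1\le\dots\le\Pi_n=\Pi'_n=\one.
\]
Set $\Pi_{-1}=\Pi'_{-1}=0$, $P_z=\Pi_z-\Pi_{z-1}$, and $M_{zw}=P_z(\Pi'_w-\Pi'_{w-1})$. Then $M_{zw}=0$ unless $z\in\{w,w+1\}$, so $P$ is short for the usual metric on $\{0,\dots,n\}$.

By the code condition, a code vector orthogonal to $\mathcal V$ is annihilated by $\Pi_{\Delta-1}$. So $P(\rho)$ and $P(\sigma)$ put no mass on $\{1,\dots,\Delta-1\}$. Their masses at $0$ differ by $\dtr(\rho,\sigma)$. Thus $\cW_p(P(\rho),P(\sigma))^p\ge\Delta^p\dtr(\rho,\sigma)$, and Theorem~\ref{t:classical} applies.
\end{proof}

\subsection{Transport by Queries}

We may assume that the workspace has dimension at least $\dim\cH$.

\begin{lemma}\label{l:round}
Starting from any purification of $\omega$, some round with load $a$ has output $\omega'$ if and only if there are $A_i,B_i\ge0$, for $i=0,\dots,n$, such that
\[
\omega=\sum_iA_i,\quad\omega'=\sum_iB_i,\quad A_0=B_0,\quad\Tr_iA_i=\Tr_iB_i\ \ (i\ge1),\quad\sum_{i\ge1}\Tr A_i=a.
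\]
In that case, $W_p(\omega,\omega')^p\le a$.
\end{lemma}

\begin{proof}
Given a round, let $A_i$ and $B_i$ be the reduced operators of the component with address $i$, just before and just after the query. Conversely, purify $A_i$ and $B_i$ in the workspace by vectors $\xi_i$ and $\zeta_i$, with $\xi_0=\zeta_0$. Purifications of the same operator differ by a unitary on the purifying system. Hence a unitary on the register produces $\sum_i|i\rangle\otimes\xi_i$, and $\zeta_i=U_i\xi_i$ for a unitary $U_i$ on qudit $i$ and the workspace. The last claim follows from part 1 of Theorem~\ref{t:metric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:query}]
The case $c=0$ is trivial, so let $c>0$.

\emph{Part 1.} By Lemma~\ref{l:round} and the triangle inequality, the total load is at least $c$. For the converse, take an optimal decomposition $\sigma-\rho=\sum_iX_i$ from Theorem~\ref{t:metric}. The positive and negative parts of $X_i$ satisfy $\Tr_iX_i^+=\Tr_iX_i^-$, and $\alpha=c^{-1}\sum_iX_i^-$ is a state. For an integer $T\ge1$, put
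\[
a=\frac c{T+c},\qquad\omega_k=\frac{(T-k)\rho+k\sigma+c\alpha}{T+c},\quad k=0,\dots,T.
\]
For $k<T$, replacing each summand $X_i^-/(T+c)$ of $\omega_k$ by $X_i^+/(T+c)$ gives $\omega_{k+1}$. By Lemma~\ref{l:round}, this is a round with load $a$. Applying the chain \eqref{e:chain} to a fraction $a$ of the mass takes $\rho$ to $\omega_0=(1-a)\rho+a\alpha$ in $n$ rounds with load $a$. In the same way, $n$ rounds take $\omega_T$ to $\sigma$. So there is a protocol from $\rho$ to $\sigma$ with
\begin{equation}\label{e:protocol}
T+2n\text{ rounds, each with load }c/(T+c).
\end{equation}
Its total load tends to $c$ as $T\to\infty$.

\emph{Part 2.} Fix a protocol from $\rho$ to $\sigma$ with loads $a_1,\dots,a_J$, and $\eps>0$ with $\sum_k(a_k+\eps)\le r$. Consider the ideal process that runs it on all $N$ copies in parallel, each with its own register. Before the $k$th batch of queries, the state is a tensor power. By Hoeffding's inequality, its component with more than $N_k=\lfloor(a_k+\eps)N\rfloor$ nonzero addresses has squared norm at most $e^{-2\eps^2N}$.

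Replace this batch by $N_k$ rounds. In the $s$th round, the controller coherently finds the $s$th copy whose address is nonzero. She writes the location of the requested qudit into her main address, makes the query for that copy, and then uncomputes the location. If there is no such copy, the main address stays $0$. The queries do not change the addresses of the copies, so these rounds agree with the ideal batch whenever at most $N_k$ addresses are nonzero. On the ideal state, the replacement thus causes an error of norm at most $2e^{-\eps^2N}$. Summing over batches gives $\dtr(\omega,\sigma^{\otimes N})\le2Je^{-\eps^2N}$, with at most $rN$ rounds.

\emph{Part 3.} Take $H$ optimal in part 3 of Theorem~\ref{t:metric}, shifted so that $\ip H\rho=0$ and $\ip H\sigma=c$. Choose $H_i\in\cN_i^\perp$ with $\|H-H_i\|\le\frac12$. Since
\[
e^{-sH_i/2}e^{sH}e^{-sH_i/2}=\one+s(H-H_i)+O(s^2),
\]
there is $C>0$ such that, for all $i$ and all small $s>0$,
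\[
e^{-s/2-Cs^2}e^{sH_i}\le e^{sH}\le e^{s/2+Cs^2}e^{sH_i}.
\]
Let $G=(e^{sH})^{\otimes N}$. For any one qudit, $G$ is therefore within the same factors of a positive operator that acts trivially on that qudit. By Lemma~\ref{l:round}, a round multiplies the expectation of $G$ by at most $e^{s+2Cs^2}$. As $\ip{e^{sH}}\rho=1+O(s^2)$, the output satisfies $\ip G\omega\le\exp(N(rs+O(s^2)))$, with constants independent of $N$ and of the protocol.

Now measure $H$ on every copy, and consider the event that the average outcome is at least $(r+c)/2$. Under $\omega$, its probability is exponentially small, by Markov's inequality with a small fixed $s$. Under $\sigma^{\otimes N}$, the probability of its complement is exponentially small, by Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:orders}]
Take $T=n$ in \eqref{e:protocol}. Lemma~\ref{l:round} gives $W_p\le3n(W_1/n)^{1/p}$. Next, $\sigma-\rho$ is $\dtr(\rho,\sigma)$ times a difference of two states. Since $W_1$ comes from a norm, \eqref{e:chain} gives $W_1\le n\dtr$.

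By Theorems~\ref{t:metric} and \ref{t:local}, $W_p(\rho^{\otimes N},\sigma^{\otimes N})\ge NW_1(\rho,\sigma)$. For $r>W_1(\rho,\sigma)$, take $\omega$ from part 2 of Theorem~\ref{t:query}. Each round moves the state by at most $1$, so $W_p(\rho^{\otimes N},\omega)\le rN$. Finally, $W_p(\omega,\sigma^{\otimes N})\le3nNe^{-bN/p}\to0$.
\end{proof}

\subsection{Talagrand's Inequality}

Assume \eqref{e:EF}. Taking $\omega=\sigma$ shows that $\Psi_e\sigma=\sigma$ for every $e$. Let $\Psi=\frac1n\sum_e\Psi_e$, fix a full-rank state $u_0$, and let $u_t=e^{nt(\Psi-\mathrm{id})}u_0$. Then $u_t\ge e^{-nt}u_0$ has full rank. Omitting $t$, write
\[
J_e=\Psi_eu-u,\qquad\kappa_e=\tfrac13(2u+\Psi_eu),\qquad R=\sum_eD(\Psi_eu\|u).
\]
Thus $\dot u=\sum_eJ_e$, and $R$ is continuous in $t$.

\begin{lemma}\label{l:entropy}
We have $u_t\to\sigma$ and $\int_0^\infty\sqrt R\,\df t\le\sqrt{D(u_0\|\sigma)/\gamma}$. Moreover, $\sum_eL_2(\kappa_e,J_e)\le2R$.
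\end{lemma}

\begin{proof}
Let $h=D(u\|\sigma)$. By \eqref{e:EF},
\[
-\dot h=-\sum_e\ip{J_e}{\ln u-\ln\sigma}=\sum_e\big(h-D(\Psi_eu\|\sigma)\big)+R\ge\gamma h+R\ge2\sqrt{\gamma hR}.
\]
Hence $h\to0$, and $\sqrt{\gamma R}\le-\frac{\df}{\df t}\sqrt h$ while $h>0$. If $h$ reaches zero, then $R=0$ from that time on. This proves the first two claims.

For the third, we use the inequality $3(x-1)^2\le(2x+4)(x\ln x-x+1)$ for $x\ge0$, familiar from proofs of Pinsker's inequality \citep{Kemperman}. It holds because the difference of the two sides and its derivative vanish at $x=1$, while its second derivative is $4(\ln x+1/x-1)\ge0$. If a measurement has outcome distributions $(a_k)$ in $\Psi_eu$ and $(b_k)$ in $u$, it gives
\[
\sum_k\frac{(a_k-b_k)^2}{(a_k+2b_k)/3}\le2\sum_ka_k\ln\frac{a_k}{b_k}\le2D(\Psi_eu\|u),
\]
where the last step is data processing.
\end{proof}

\begin{lemma}\label{l:length}
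Let $0\le t_0<t_1$, and let $I$ be a continuous function with $L_2(u,\dot u)\le I$ on $[t_0,t_1]$. Then
\[
W_2(u_{t_0},u_{t_1})\le1+\int_{t_0}^{t_1}\Big(\sqrt{nR/2}+\sqrt{5I/24}\Big)\,\df t.
\]
\end{lemma}

\begin{proof}
Let $\mu_t$ be the configuration with constant density $m_e=\frac2n\kappa_e$ on $I_e=[0,\frac12]$. It is the mixture of $\frac23[u]_{e,x}+\frac13[\Psi_eu]_{e,x}$ over uniform $e$ and $x$. By Lemma~\ref{l:w}, $w_2(u,[u]_{e,x})\le x$ and $w_2(u,[\Psi_eu]_{e,x})\le1-x$. Convexity gives
\begin{equation}\label{e:spread}
w_2(u_t,\mu_t)^2\le\tfrac23\cdot\tfrac1{12}+\tfrac13\cdot\tfrac7{12}=\tfrac14 .
\end{equation}

Define the current
\[
j_e=-J_e+j'_e,\qquad j'_e(t,x)=\tfrac1n(\dot u-2x\dot\kappa_e).
\]
Then $\partial_tm_e+\partial_xj_e=0$. At the center, $\sum_ej_e=0$. At the tip, $j_e=-J_e+\frac1{3n}(\dot u-\Psi_e\dot u)$, which lies in $\cN_e$ by linearity. By Lemma~\ref{l:entropy}, the first part of the current has energy
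\[
\sum_e\int_0^{1/2}L_2(m_e,J_e)\,\df x=\frac n4\sum_eL_2(\kappa_e,J_e)\le\frac{nR}2.
\]
For the second part, put $y=2x$. Parts 1 and 2 of Lemma~\ref{l:L} give
\[
L_2(\kappa_e,\dot u-y\dot\kappa_e)\le L_2\big(\tfrac23u,(1-\tfrac23y)\dot u\big)+L_2\big(\tfrac13\Psi_eu,-\tfrac y3\Psi_e\dot u\big)\le\big(\tfrac32-2y+y^2\big)I,
\]
so
\[
\sum_e\int_0^{1/2}L_2(m_e,j'_e)\,\df x\le\frac I4\int_0^1\big(\tfrac32-2y+y^2\big)\,\df y=\frac{5I}{24}.
\]
Fix $\eps>0$, and put $v=\sqrt{nR/2}+\sqrt{5I/24}+\eps$. By Minkowski's inequality, $\sum_e\int L_2(m_e,j_e)\,\df x\le v^2$.

Let $\Lambda=\int_{t_0}^{t_1}v$ and $\theta(t)=\Lambda^{-1}\int_{t_0}^tv$, and let $F$ be a smooth subsolution. Integrate by parts in $x$. The boundary terms vanish by the conditions at the center and the tips, so, with the derivatives of $F$ evaluated at $(\theta(t),x)$,
\begin{align*}
\frac{\df}{\df t}\ip{F(\theta(t))}{\mu_t}&=\sum_e\int_0^{1/2}\Big(\ip{\partial_tF_e}{\dot\theta m_e}+\ip{\partial_xF_e}{j_e}\Big)\df x\\
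&\le\sum_e\int_0^{1/2}L_2(\dot\theta m_e,j_e)\,\df x\le\frac{v^2}{\dot\theta}=\Lambda v.
\end{align*}
Integrating in $t$ gives $w_2(\mu_{t_0},\mu_{t_1})\le\Lambda$. Use \eqref{e:spread} at both ends, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:talagrand}]
\emph{Part 1.} By lower semicontinuity of $W_2$ and continuity of $D(\cdot\|\sigma)$, we may assume that $\rho$ has full rank. Start the evolution at
\[
u_0=\tfrac38\sum_{k\ge0}\big(\tfrac58\big)^k\Psi^k\rho .
\]
This state has full rank, and $D(u_0\|\sigma)\le D$ by data processing. Convexity gives $W_2(\omega,\Psi\omega)\le1$ for every state $\omega$, so $W_2(\rho,\Psi^k\rho)\le k$ and
\[
W_2(\rho,u_0)^2\le\tfrac38\sum_{k\ge0}\big(\tfrac58\big)^kk^2=\tfrac{65}9<9.
\]

By construction, $\Psi u_0\le\frac85u_0$. The evolution preserves positivity and commutes with $\Psi$, so $\Psi u\le\frac85u$ at all times. Hence $\sum_e\kappa_e\le\frac{6n}5u$. By Lemmas~\ref{l:L} and \ref{l:entropy},
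\[
L_2(u,\dot u)\le\frac{6n}5L_2\Big(\sum_e\kappa_e,\sum_eJ_e\Big)\le\frac{6n}5\sum_eL_2(\kappa_e,J_e)\le\frac{12n}5R .
\]
With $I=12nR/5$, the integrand in Lemma~\ref{l:length} equals $\sqrt{2nR}$. Take $t_0=0$ and $t_1\to\infty$. Lemma~\ref{l:entropy} and lower semicontinuity give $W_2(u_0,\sigma)\le1+\sqrt{2nD/\gamma}$, and the triangle inequality finishes the proof.

\emph{Part 2.} Applying a small depolarizing noise to every qudit makes both states full rank, keeps $\sigma$ a product, and does not increase $D$. By lower semicontinuity, we may thus assume that both have full rank. Let $\Psi_i\omega=\sigma_i\otimes\Tr_i\omega$. Writing $S$ for conditional entropy, strong subadditivity gives
\begin{align*}
D(\omega\|\sigma)-D(\Psi_i\omega\|\sigma)&=-S(i\mid\text{all other qudits})_\omega-\Tr\omega_i\ln\sigma_i\\
&\ge-S(i\mid1,\dots,i-1)_\omega-\Tr\omega_i\ln\sigma_i .
\end{align*}
The last expressions sum to $D(\omega\|\sigma)$. So \eqref{e:EF} holds with $\gamma=1$, and part 1 gives the first bound.

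For the second bound, take $u_0=\rho$. The $\Psi_i$ are commuting idempotents, so
\[
u_t=\sum_{B\subset\{1,\dots,n\}}\pi_t(B)\Big(\prod_{i\in B}\Psi_i\Big)\rho,\qquad\pi_t(B)=\eta^{|B|}(1-\eta)^{n-|B|},\quad\eta=1-e^{-t}.
\]
By Lemma~\ref{l:L}, for $t>0$,
\[
L_2(u,\dot u)\le\sum_B\frac{\dot\pi_t(B)^2}{\pi_t(B)}=\frac{n\dot\eta^2}{\eta(1-\eta)}=:I.
\]
Therefore
\[
\int_0^\infty\sqrt{5I/24}\,\df t=\sqrt{5n/24}\int_0^1\frac{\df\eta}{\sqrt{\eta(1-\eta)}}=\pi\sqrt{5n/24}<\tfrac32\sqrt n .
\]
Apply Lemmas~\ref{l:entropy} and \ref{l:length}, and let $t_0\to0$ and $t_1\to\infty$.
\end{proof}

\end{document}
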